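\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Wald's conjecture on Cauchy horizons: a vacuum counterexample and an almost everywhere version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wald conjectured that at each point $p$ of the Cauchy horizon of a complete initial hypersurface $S$, either strong causality is violated or $\overline{J^-(p)\cap S}$ is non-compact. We show that this is false for the vacuum equations in $3+1$ dimensions with zero cosmological constant, even for an extension that is analytic, inextendible and strongly causal. We also prove that, in a $C^2$ spacetime obeying the null convergence condition, at almost every horizon point $p$ either strong causality is violated at $p$ itself or $\overline{J^-(p)\cap J^+(S)}$ is non-compact. Under these hypotheses this sharpens a theorem of Lesourd and Minguzzi, and the counterexample shows that the exceptional set cannot be removed.
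\end{abstract}

\section{Introduction}
Strong cosmic censorship goes back to Penrose \cite{penrose}. Geroch and Horowitz \cite{geroch} suggested stating it as an assertion about the causes of Cauchy horizons, and Wald \cite[p.\ 305]{wald} made their suggestion precise as follows.
\begin{quote}
\textsc{Wald's Conjecture}. Consider initial data $(S,h,K)$ for Einstein's equation with $(S,h)$ complete. Assume that the matter, if any, obeys the dominant energy condition and is governed by a quasi-linear, diagonal, second order hyperbolic system. Then, in any extension of the maximal Cauchy development, every $p\in H^+(S)$ has one of two properties: strong causality is violated at $p$, or $\overline{J^-(p)\cap S}$ is non-compact.
\end{quote}
Unlike the modern formulations of cosmic censorship, reviewed in \cite{vdm}, this one makes no genericity assumption.

A proof was claimed by Etesi \cite{etesi}. Lesourd and Minguzzi \cite{lm} located an error in it, and observed that the Reissner--Nordstr\"om--de Sitter spacetime refutes the conjecture when the cosmological constant $\Lambda$ is positive. They also proved a substitute. If $S$ is a complete acausal $C^1$ spacelike hypersurface in a $C^0$ spacetime, then each $p\in H^+(S)$ is the future endpoint of a generator $\gamma$ for which one of two things happens. Either $\gamma$ is past imprisoned in a compact set and accumulates on points where strong causality is violated, or it is not imprisoned and $\overline{J^-(p)\cap J^+(S)}$ is non-compact.

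This theorem differs from the conjecture in two ways. The violation of strong causality is found on the limit set of $\gamma$ and not at $p$, and $S$ is replaced by $J^+(S)$. To our knowledge it has remained open whether the conjecture holds for smooth vacuum data with $\Lambda=0$. The naked singularities of \cite{christodoulou,rsr} do not decide this, as they arise from data of limited differentiability. Our first result shows that neither difference can be removed.

\begin{theorem}\label{one}
There are analytic, locally homogeneous initial data $(S,h,K)$ for the vacuum equations with $\Lambda=0$, with $S=\R^2\times S^1$ and $(S,h)$ complete, whose maximal Cauchy development has two analytic vacuum extensions $M_1$ and $M_2$ with the following properties. Each $M_i$ is $C^2$ inextendible, $S$ is acausal in it, and there is $p\in H^+(S,M_i)$ such that
\[
\text{strong causality holds at $p$}\quad\text{and}\quad \overline{J^-(p)\cap S}\ \text{is compact}.
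\]
Moreover,
\begin{itemize}
\item[(i)] in $M_1$ the set $\overline{J^-(p)\cap J^+(S)}$ is also compact,
\item[(ii)] $M_2$ is strongly causal at every point.
\end{itemize}
In particular, Wald's conjecture is false in vacuum with $\Lambda=0$.
\end{theorem}

The metric is not new. It is one of the plane waves with a periodic coordinate that Ori \cite{ori} used as the core of a time machine, and locally it is a Bianchi VI$_h$ plane wave \cite{siklos}. Ori showed, for suitable parameters, that its closed lightlike geodesic lies on the boundary of the domain of dependence of a compact set. We use instead the generators that spiral away from this geodesic. Their points still have a compact past on $S$, but strong causality need not be violated there.

These generators fill a set of measure zero in the horizon. Our second result shows that this is forced by the energy condition. Almost everywhere, the violation of strong causality in \cite{lm} does occur at $p$.

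\begin{theorem}\label{two}
Let $(M,g)$ be a $C^2$ spacetime of dimension at least three and let $S$ be a partial Cauchy hypersurface. Suppose that $\mathrm{Ric}(v,v)\ge0$ for all lightlike $v$ on $D^+(S)$. Then for almost every $p\in H:=H^+(S)$, every generator $\gamma$ with future endpoint $p$ satisfies exactly one of the following.
\begin{itemize}
\item[(a)] It is past complete and accumulates on $p$ in the past direction, so that strong causality is violated at $p$. It extends to an inextendible geodesic contained in $H$, along which the null generic condition fails.
\item[(b)] It is past complete and, in the past direction, leaves every compact set never to return.
\item[(c)] It is past incomplete and is not past imprisoned in any compact set.
\end{itemize}
In cases (b) and (c) the set $\overline{J^-(p)\cap J^+(S)}$ is non-compact.
\end{theorem}

The horizon is not assumed to be differentiable or compactly generated, and no condition is imposed beyond it. Failure of the null generic condition means that $R(X,\gamma')\gamma'\propto\gamma'$ for all $X\perp\gamma'$ along the whole geodesic. So if that condition holds on all inextendible lightlike geodesics, then $\overline{J^-(p)\cap J^+(S)}$ is non-compact for almost every $p$. There are also consequences at every point.

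\begin{corollary}\label{three}
Assume the hypotheses of Theorem \ref{two}.
\begin{itemize}
\item[(i)] For every $p\in H$, either strong causality is violated at $p$, or $\overline{J^-(U)\cap J^+(S)}$ is non-compact for every neighborhood $U$ of $p$ in $H$.
\item[(ii)] The points $p\in H$ at which strong causality holds and $\overline{J^-(p)\cap J^+(S)}$ is compact form a set that is both null and meagre in $H$.
\item[(iii)] Let $U$ be open in $H$, and suppose that almost every point of $U$ is the endpoint of a past imprisoned generator. Then strong causality is violated at every point of $U$, and $U$ is a totally geodesic $C^2$ null hypersurface.
\end{itemize}
\end{corollary}

Let us compare this with earlier work on horizons. The use of area monotonicity for imprisoned generators is due to Hawking \cite{he,hawking}. Chru\'sciel, Delay, Galloway and Howard \cite{cdgh} proved the area theorem for non-differentiable horizons. Larsson \cite{larsson} and Minguzzi \cite{m15} showed that compact Cauchy horizons are smooth and totally geodesic under the null convergence condition. Minguzzi \cite{m26} has recently treated compactly generated components of the horizon, also in Finsler spacetimes, using the fact that the flow of the generators does not decrease volume. Moncrief and Isenberg \cite{mi} applied Poincar\'e recurrence to the generators of compact analytic horizons.

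These results on Cauchy horizons assume that \emph{all} the generators of a component are imprisoned. We use the same circle of ideas, but prove the volume inequality on an arbitrary Borel set of complete generators. This allows us to run Hopf's argument from ergodic theory on a general horizon. Corollary \ref{three}(iii) is a local form of the results of \cite{larsson,m15}. It applies in particular to the open sets that define Krasnikov's compactly determined horizons \cite{krasnikov}.

We end with the limits of the results. The data of Theorem \ref{one} are neither compact nor asymptotically flat, and they have symmetries, so they say nothing about generic data. Theorem \ref{two} assumes more than \cite{lm}, namely a $C^2$ metric and an energy condition. Both belong to Wald's setting, and the energy condition cannot be dropped (Remark \ref{nec}). We do not know whether the theorem has an analogue for $C^0$ extensions. Nor do we know whether, in vacuum with $\Lambda=0$, Wald's original alternative can fail on an open subset of the horizon.

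\section{Preliminaries and proof of Theorem \ref{two}}

A spacetime is a smooth connected time-oriented manifold of dimension $n+1\ge3$ with a metric $g$ of signature $(-,+,\dots,+)$. It is $C^k$ if $g$ is. We follow \cite{m19} for causality theory. Strong causality holds at $p$ if each neighborhood $U$ of $p$ contains a neighborhood $U'$ such that all causal curves with endpoints in $U'$ lie in $U$. The set of such points is open. A \emph{temporal function} is a smooth function with past-directed timelike gradient, and a spacetime that admits one is strongly causal.

A \emph{partial Cauchy hypersurface} is an acausal edgeless set. Every complete acausal $C^1$ spacelike hypersurface is one \cite[Sec.\ 2]{lm}. The horizon $H=H^+(S)$ is then a closed, achronal, locally Lipschitz hypersurface contained in $I^+(S)$. Each of its points is the future endpoint of a past inextendible lightlike geodesic contained in $H$, called a \emph{generator}. ``Almost every'' refers to the $n$-dimensional Hausdorff measure of any Riemannian metric.

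We need the following theorem. It is proved in \cite{m14}, and stated in this form in \cite[Thm.\ 1.1]{m26}; see also \cite[Lemma 8.5.5]{he} and \cite{krasnikov2}.

\begin{theorem}\label{compl}
Let $S$ be a partial Cauchy hypersurface in a $C^2$ spacetime. A generator of $H^+(S)$ that is past imprisoned in a compact set is past complete.
\end{theorem}

For the rest of this section we assume the hypotheses of Theorem \ref{two}. By continuity, the null convergence condition holds on $H$.

Fix a complete Riemannian metric with norm $|\cdot|$. Choose a smooth future-directed timelike field $V$ so large that $g(V,\ell)\ge|\ell|$ for all past-directed lightlike $\ell$. Let
\[
N=\{\ell\in TM:\ g(\ell,\ell)=0,\ g(V,\ell)=1\}.
\]
The projection $\pi:N\to M$ is proper. For $\ell\in N$ let $\gamma_\ell$ be the past-directed geodesic with $\gamma_\ell'(0)=\ell$, parametrized so that $g(V,\gamma_\ell')=1$. Its Riemannian speed is at most one, so it is defined on $\R$. The maps $\Psi_s(\ell)=\gamma_\ell'(s)$ form a $C^1$ flow on $N$. Its generator is the only vector field tangent to $N$ that differs from the geodesic spray by a multiple of the Liouville field.

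Let $\lambda(s)$ be the affine parameter on $\gamma_\ell$ with $\lambda(0)=0$ and $\lambda'(0)=1$. We call $\ell$ \emph{complete} if $\lambda(s)\to\infty$ as $s\to\infty$. The complete vectors form a flow invariant Borel set. For $s\ge0$ put
\[
G_s=\{\ell\in N:\ \gamma_\ell([-s,\infty))\subset H\}.
\]
These sets are closed and decrease with $s$. We have $\Psi_rG_s=G_{s+r}$ for $r\ge-s$, and $\pi G_0=H$.

In an \emph{adapted chart} $(x^0,x)$, that is, one with $V=\p_0$, the horizon is a Lipschitz graph $x^0=h(x)$. Let $\mu$ be the measure on $H$ defined by $|i_V\mathrm{vol}_g|$, so that $\mu=\sqrt{|\det g|}\,\dd x$ in such a chart. It is finite on compact sets and has the same null sets as the Hausdorff measure. We regard it as an outer measure.

\begin{lemma}\label{lip}
Let $s>0$. Then $\pi$ is injective on $G_s$, with locally Lipschitz inverse. Near each point of $\pi G_s$ there is a $C^{1,1}$ function $\varphi=x^0-\tilde h(x)$ such that $\varphi=0$ and $\nabla\varphi=\ell$ at $\pi\ell$, for all $\ell\in G_s$ based near that point.
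\end{lemma}

\begin{proof}
We use the two support cones, as in \cite{cdgh}. Work in a convex normal neighborhood $W$ of the given point, and put $\sigma(q,r)=g(\exp_q^{-1}r,\exp_q^{-1}r)$. By the Gauss lemma, which holds in this regularity \cite{mconvex}, the differential of $\sigma$ in $r$ is $-2g(\exp_r^{-1}q,\cdot)$. This is $C^1$ in $(q,r)$, so the second derivatives of $\sigma$ in $r$ are locally bounded.

Choose $\eta\in(0,s]$ so small that $\gamma_\ell([-\eta,\eta])$ lies in a fixed compact subset of $W$ for all $\ell$ based near the given point. Let $\ell\in G_s$ be such a vector, with $p=\pi\ell=(h(x),x)$, and let $q_\pm=\gamma_\ell(\pm\eta)\in H$. The functions $\sigma(q_\pm,\cdot)$ vanish at $p$, and by achronality they are non-negative on $H\cap W$. Their differentials at $p$ are $-2\lambda(\pm\eta)g(\ell,\cdot)$. The numbers $\lambda(\pm\eta)$ have opposite signs and are bounded away from zero. Write $g(\ell,\cdot)=\dd x^0-P\cdot\dd x$. Since $h$ is Lipschitz, Taylor's formula gives
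\begin{equation}\label{par}
|h(y)-h(x)-P\cdot(y-x)|\le C|y-x|^2
\end{equation}
for $y$ near $x$, with $C$ independent of $\ell$. Thus $P=P(x)$ is the gradient of $h$ at $x$, and $\ell$ is determined by $p$.

Let $x,x'$ be two such base points, let $d=|x-x'|$, and let $|y-x|\le d$. Applying \eqref{par} to the pairs $(x,y)$, $(x',y)$ and $(x',x)$ gives $|(P(x)-P(x'))\cdot(y-x)|\le6Cd^2$. Hence $|P(x)-P(x')|\le6Cd$, which is the Lipschitz claim. This bound and \eqref{par} are the hypotheses of Whitney's extension theorem \cite[Ch.\ VI, Thm.\ 4]{stein}. It provides a $C^{1,1}$ function $\tilde h$ with value $h$ and gradient $P$ at these base points.
\end{proof}

For $s>0$ and a Borel set $E\subset G_s$ we may now define $\nu(E)=\mu(\pi E)$. This is a measure on $G_s$, finite on compact sets.

Cover $\pi G_s$ by countably many charts as in the lemma. Call $\ell\in G_s$ \emph{regular} if, in one of them, $\pi\ell$ is a density point of $\pi G_s$ in $H$ at which $\dd\varphi$ is differentiable with symmetric derivative. Almost every $\ell$ is regular. At a regular $\ell$, the section $\pi^{-1}:\pi G_s\to N$ is differentiable relative to $\pi G_s$. Its covariant derivative is $X\mapsto\nabla_X\nabla\varphi$, for $X\in\ker\dd\varphi=\ell^\perp$.

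At a density point every direction is a limit of secants, so identities valid on $\pi G_s$ can be differentiated. From $g(\nabla\varphi,\nabla\varphi)=0$ and the symmetry of the Hessian we obtain
\begin{equation}\label{hess}
\mathrm{Hess}\,\varphi(X,\ell)=\mathrm{Hess}\,\varphi(\ell,X)=0,\qquad X\in\ell^\perp .
\end{equation}
Therefore $\nabla_\ell\nabla\varphi\propto\ell$, and $X\mapsto\nabla_X\nabla\varphi$ induces a self-adjoint endomorphism $b$ of $\ell^\perp/\R\ell$. Up to null sets, $b$ depends neither on the chart nor on $s$. We denote by $\bar R$ the endomorphism of $\ell^\perp/\R\ell$ induced by $R(\cdot,\ell)\ell$.

\begin{lemma}\label{area}
Let $s>0$ and let $E\subset G_s$ be a Borel set of complete vectors. There is a measurable function $j_s:E\to[0,1]$ such that
\[
\mu(\pi\Psi_{-s}E)\le\int_Ej_s\,\dd\nu\le\nu(E).
\]
At almost every $\ell$ with $j_s(\ell)=1$ we have $b=0$, and $\bar R=0$ along $\gamma_\ell([0,\infty))$.
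\end{lemma}

\begin{proof}
For $r\ge-s$ the map $f_r=\pi\circ\Psi_r\circ\pi^{-1}:\pi G_s\to H$ is locally Lipschitz. Fix a regular $\ell\in E$ and write $\gamma=\gamma_\ell$. Then $f_r$ has a differential $L_r$ at $\pi\ell$, defined on $\ell^\perp$.

The derivative of the section $\pi^{-1}$ in the direction $\ell$ is tangent to $N$. Since $\nabla_\ell\nabla\varphi\propto\ell$, it differs from the spray by a multiple of the Liouville field. It is thus the generator of $\Psi$, and so $L_r\ell=\gamma'(r)$.

For $X\in\ell^\perp$, the vector $L_rX$ equals, modulo $\gamma'(r)$, the value of the Jacobi field with initial data $(X,\nabla_X\nabla\varphi)$. By \eqref{hess} this field is orthogonal to $\gamma$. So $L_r$ induces a map $A(\lambda(r))$ from $\ell^\perp/\R\ell$ to $\gamma'(r)^\perp/\R\gamma'(r)$. In a parallel orthonormal frame, with dots denoting derivatives in $\lambda$ and with $\bar R$ evaluated on $\dot\gamma$,
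\[
\ddot A+\bar RA=0,\qquad A(0)=\mathrm{Id},\qquad\dot A(0)=b .
\]
If $e_1,\dots,e_{n-1}$ are orthonormal and orthogonal to $\gamma'$, then
\[
|\mathrm{vol}_g(V,\gamma',e_1,\dots,e_{n-1})|=g(V,\gamma')=1.
\]
Hence the Jacobian of $f_r$ with respect to $\mu$ is $|\det A(\lambda(r))|$. We define $j_s(\ell)$ to be its value for $r=-s$. The area formula \cite[3.2.3]{federer}, applied in adapted charts, gives the first inequality.

It remains to bound $j_s$. For $r>-s$ the image of $f_r$ is $\pi G_{s+r}$, so by Lemma \ref{lip} the inverse of $f_r$ is locally Lipschitz. Thus $L_r$ is injective. Since $\ell$ is complete, it follows that $\det A>0$ on the whole half-line $(\lambda(-s),\infty)$. There $B=\dot AA^{-1}$ is symmetric, because $b$ is and the Wronskian is constant. Raychaudhuri's equation for $a=(\det A)^{1/(n-1)}$ reads
\[
(n-1)\frac{\ddot a}{a}=-\Big(\mathrm{tr}\,B^2-\frac{(\mathrm{tr}\,B)^2}{n-1}\Big)-\mathrm{Ric}(\dot\gamma,\dot\gamma)\le0 .
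\]
A positive concave function on such a half-line is non-decreasing. As $a(0)=1$, we get $j_s(\ell)\le1$.

If $j_s(\ell)=1$, then $a$ is constant on $[\lambda(-s),0]$. Being concave and non-decreasing, it is constant on the half-line. Then $\mathrm{tr}\,B=0$, and the equation gives $B=0$. Hence $b=0$, $A$ is constant, and $\bar R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Case (c) covers all incomplete generators, by Theorem \ref{compl}. The three cases exclude one another. The last assertion holds because $\gamma\subset J^-(p)\cap J^+(S)$. So we need only study complete generators.

Let $T=\Psi_1$, and let $\mathcal{X}$ be the set of complete vectors in $G_1$. The map $T$ is injective and $T\mathcal{X}\subset\mathcal{X}$. By Lemma \ref{area},
\begin{equation}\label{exp}
\nu(E)\le\int_{T^kE}j_k\,\dd\nu\le\nu(T^kE)\qquad\text{for Borel }E\subset\mathcal{X}\text{ and }k\ge1 .
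\end{equation}
Call $\ell$ \emph{recurrent} if $T^{k_i}\ell\to\ell$ for some integers $k_i\to\infty$. This property is invariant under the flow. Fix a countable base of relatively compact open sets $O\subset N$.

First we consider the vectors that are not recurrent. Each such $\ell\in\mathcal{X}$ belongs to one of the sets
\[
W=\{\ell\in\mathcal{X}\cap O:\ T^k\ell\notin O\text{ for all }k\ge1\}.
\]
The sets $T^kW$ are pairwise disjoint, because $T$ is injective. So for compact $K\subset N$, \eqref{exp} gives
\[
\sum_{k\ge1}\nu(W\cap T^{-k}K)\le\sum_{k\ge1}\nu(T^kW\cap K)\le\nu(G_1\cap K)<\infty .
\]
By the Borel--Cantelli lemma, almost every $\ell\in W$ has $T^k\ell\in K$ for only finitely many $k$. Let $K$ run through an exhaustion of $N$, and recall that $\gamma_\ell$ has speed at most one. We conclude that almost every non-recurrent $\ell\in\mathcal{X}$ satisfies (b).

Next let $Y$ be the set of recurrent vectors in $\mathcal{X}\cap O$. Let $Y_k\subset Y$ consist of those whose first return to $O$ under $T$ occurs at time $k$. The sets $Y_k$ partition $Y$, and the sets $T^kY_k$ are pairwise disjoint subsets of $Y$. By \eqref{exp},
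\[
\nu(Y)=\sum_k\nu(Y_k)\le\sum_k\int_{T^kY_k}j_k\,\dd\nu\le\sum_k\nu(T^kY_k)\le\nu(Y)<\infty .
\]
Equality holds throughout. So the sets $T^kY_k$ cover almost all of $Y$, and $j_k=1$ almost everywhere on $T^kY_k$. By Lemma \ref{area},
\begin{equation}\label{rig}
b=0\ \text{ and }\ \bar R=0\text{ along }\gamma_\ell([0,\infty)),\quad\text{for almost every recurrent }\ell\in\mathcal{X}.
\end{equation}

Such an $\ell$ satisfies (a). Indeed, $\gamma_\ell(k_i)\to\pi\ell$. The parameter length of a segment of $\gamma_\ell$ inside a small neighborhood of $\pi\ell$ is bounded, so strong causality is violated at $\pi\ell$. For every $r\in\R$ we have $\Psi_r\ell=\lim\Psi_{k_i+r}\ell$. Since $H$ is closed and $\bar R$ is continuous, the whole of $\gamma_\ell$ lies in $H$ and has $\bar R=0$.

We have found a Borel set $Z\subset\mathcal{X}$ with $\nu(Z)=0$ outside which either (b) holds, or the vector is recurrent and satisfies \eqref{rig}. By Lemma \ref{area}, $\pi(T^{-1}Z)$ is null. If $p$ is not in this set and $\ell\in G_0$ is a complete vector at $p$, then $T\ell\in\mathcal{X}\setminus Z$. By flow invariance, $\ell$ itself satisfies (a) or (b).
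\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We begin with (iii). By the previous proof, almost every point of $U$ carries a complete recurrent vector, and this vector lies in $G_\infty=\bigcap_sG_s$. Such points are dense in $U$. The set where strong causality is violated is closed, and so is $\pi G_\infty$. Both therefore contain $U$.

Lemma \ref{lip} now shows that $h=\tilde h$ is $C^{1,1}$ over $U$. By \eqref{rig} and \eqref{hess}, $\mathrm{Hess}\,\varphi$ vanishes on $TU\times TU$ almost everywhere. With $X_i=\p_i+(\p_ih)\p_0$ this reads
\[
\p_i\p_jh=-\Gamma^c_{ab}X_i^aX_j^b\,\p_c\varphi .
\]
The right-hand side is continuous. So $h$ is $C^2$ and the equation holds everywhere, which means that $U$ is totally geodesic.

If $\overline{J^-(U)\cap J^+(S)}$ is compact, all the generators ending in $U$ are imprisoned. Thus (i) follows from (iii).

For (ii), let $\Omega$ be the open subset of $H$ where strong causality holds, and let $K_m$ be an exhaustion of $M$ by compact sets. The set $\pi\{\ell\in G_0:\gamma_\ell([0,\infty))\subset K_m\}$ is closed. By Theorem \ref{two} its intersection with $\Omega$ is null, and hence nowhere dense. These intersections cover the set in (ii).
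\end{proof}

\section{Proof of Theorem \ref{one}}

On $M_0=\R^3\times(\R/\Z)$, with coordinates $(t,x,y,z)$, consider
\begin{equation}\label{metric}
g=-2\,\dd z\,(\dd t+5t\,\dd z)+(\dd x-x\,\dd z)^2+(\dd y+2y\,\dd z)^2 .
\end{equation}
The fields $\p_t$ and $e=\p_z-5t\p_t+x\p_x-2y\p_y$ are lightlike, with $g(\p_t,e)=-1$. We take them to be future directed.

On the universal cover $\tilde M_0$, where $z$ is real, put $u=-\frac15e^{-5z}<0$ and $v=e^{5z}(t+\frac12x^2-y^2)$. Then
\[
g=-2\,\dd u\,\dd v+\dd x^2+\dd y^2+\frac{6}{25}\,\frac{x^2-y^2}{u^2}\,\dd u^2 .
\]
This is a plane wave with harmonic profile, so $g$ is Ricci flat. Its only curvature components are $R_{uxux}=-R_{uyuy}=-6/(25u^2)$ and those related to them by symmetry. Hence
\[
\mathcal{R}(w):=\mathrm{tr}\big[(R(\cdot,w)w)^2\big]=72\,\dd z(w)^4 .
\]
On a geodesic $c$, the coordinate $u$ is an affine function of the affine parameter. If it is constant, $c$ is a complete straight line in the coordinates $(u,v,x,y)$. Otherwise $x$ and $y$ solve linear equations and $v$ is found by quadrature, so $c$ exists as long as $u<0$. Since $\dd z=-\dd u/(5u)$, we obtain:
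\begin{equation}\label{blow}
\mathcal{R}(\dot c)\to\infty\ \text{ at every incomplete end of an inextendible geodesic $c$ of $M_0$.}
\end{equation}
Note that $\mathcal{R}$ is a continuous function on the tangent bundle of any $C^2$ spacetime.

The causal structure is read off from the identity
\[
g(\nabla f,\nabla f)=-2(\p_tf)(ef)+(\p_xf)^2+(\p_yf)^2 .
\]
Where $\p_tf>0$, the function $f$ is non-decreasing on future-directed causal curves if this expression is non-positive, and is temporal if it is negative. We shall use the following values, the last three on $\tilde M_0$:
\begin{equation}\label{table}
\begin{array}{c|c}
f&g(\nabla f,\nabla f)\\ \hline
t&10t\\
F:=t+\frac12x^2&10t-x^2\\
tx^{10}&10tx^{18}(10t-x^2)\\
e^{5z}t&0\\
e^{5z}(t+\frac12y^2)&0\\
z+e^{5z}t&-2e^{5z}
\end{array}
\end{equation}
The coordinate $z$ is non-decreasing as well, since $\nabla z=-\p_t$. By the fourth line, the sign of $t$ cannot decrease along a future-directed causal curve.

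\begin{lemma}\label{mghd}
The hypersurface $S=\{t=-1\}$ is spacelike, acausal and complete, and its data are locally homogeneous. Their maximal Cauchy development is $D=\{t<0\}$.
\end{lemma}

\begin{proof}
The set $D$ is a past set on which $t$ is temporal, so $S$ is spacelike and acausal. The maps $z\mapsto z+c$, $x\mapsto x+ce^z$ and $y\mapsto y+ce^{-2z}$ are isometries of $\tilde M_0$. They generate a group that is transitive on the lift of $S$. This gives local homogeneity and completeness.

A causal curve in $D$, parametrized by $t$, satisfies
\[
(\dot x-x\dot z)^2+(\dot y+2y\dot z)^2\le2\dot z\,(1+5t\dot z).
\]
Hence $0\le\dot z\le1/(5|t|)$, and the left-hand side is at most $2/(5|t|)$. By Gronwall's inequality, the curve and its velocity stay bounded while $t$ ranges in a compact subset of $(-\infty,0)$. So $t$ takes all negative values on a causal curve that is inextendible in $D$. Thus $S$ is a Cauchy hypersurface for $D$.

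Since $g(\nabla t,\nabla t)$ is a function of $t$, the geodesics normal to $S$ are, up to parametrization, the integral curves of
\[
-\nabla t=\p_z-10t\p_t+x\p_x-2y\p_y .
\]
Along them $t=-e^{-10(z-z_0)}$, with $z$ running over $\R$. They are therefore inextendible geodesics of $M_0$ that stay in $D$.

Let $D'\supset D$ be the maximal Cauchy development \cite{cbg}, and let $q\in D'\setminus S$. As $S$ is a Cauchy hypersurface for $D'$, a maximizing geodesic joins $S$ to $q$, and it is normal to $S$. If it left $D$, then $\mathcal{R}$ would stay bounded up to the first exit point, contrary to \eqref{blow}. So $q\in D$, and $D'=D$.
\end{proof}

\begin{lemma}\label{past}
Let $p\in M_0$ have $t=y=0$ and $x=x_0$. Then
\[
J^-(p)\cap J^+(S)\subset\{-1\le t\le0,\ y^2\le2,\ x^2\le x_0^2+2\},
\]
and the set on the right is compact.
\end{lemma}

\begin{proof}
By the fifth line of \eqref{table}, $t+\frac12y^2\le0$ on $J^-(p)$. In particular $t\le0$ there. By the second line it follows that $F\le F(p)=\frac12x_0^2$ on $J^-(p)$. Finally, $t\ge-1$ on $J^+(S)$.
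\end{proof}

Let $X$ be any extension of $D$ with a local isometry to $M_0$ that restricts to the inclusion on $D$. We pull back the coordinates to $X$. Then $D$ is a component of $\{t<0\}$ and a past set, so $S$ is acausal in $X$. A causal curve that leaves $D$ has $t\ge0$ from then on. Through a point with $t\ge0$, the maximal past-directed integral curve of $e$ keeps $t\ge0$ and misses $S$. Hence
\begin{equation}\label{hor}
D^+(S,X)=D\cap\{t\ge-1\},\qquad H^+(S,X)=\p D .
\end{equation}

In $M_0$ the generators are the curves $t=0$, $x=x_0e^z$, $y=y_0e^{-2z}$. Those with $y_0\ne0$ fall under case (b) of Theorem \ref{two}. Those with $y_0=0$ and $x_0\ne0$ spiral, in the past direction, towards the closed geodesic $t=x=y=0$.

\begin{remark}
We already have a counterexample to Wald's conjecture. The function $\tau=t+\frac12x^2-y^2$ satisfies $g(\nabla\tau,\nabla\tau)=10t-x^2-4y^2$. So $X=\{10t<x^2+4y^2\}$ is a stably causal vacuum extension of $D$. It contains all of $\{t=0\}$ except the closed geodesic, and Lemma \ref{past} applies to its horizon points with $y=0$. The remaining work serves to obtain inextendibility and item (i) of Theorem \ref{one}.
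\end{remark}

We shall use branched coverings, a familiar device \cite[Sec.\ 5.8]{he}; compare also \cite[Example 2]{krasnikov}.

\begin{lemma}\label{inext}
Let $C\subset M_0$ be a closed set that is a finite union of submanifolds of codimension two. Let $\varpi:X\to M_0\setminus C$ be a connected covering. Suppose that every neighborhood of every point of $C$ contains a loop in $M_0\setminus C$ with no closed lift. Then $(X,\varpi^*g)$ is $C^2$ inextendible.
\end{lemma}

\begin{proof}
Suppose that $X$ is a proper open subset of a connected $C^2$ Lorentzian manifold $X'$. In a convex neighborhood of a boundary point we find a geodesic $c:[0,1]\to X'$ with $c([0,1))\subset X$ and $c(1)\notin X$. As $\mathcal{R}(\dot c)$ is bounded, \eqref{blow} shows that $\varpi\circ c$ has an endpoint $q\in M_0$. Moreover $q\in C$, for otherwise $c$ would have its endpoint in $X$.

Shorten $c$ so that $c$ and $\varpi\circ c$ lie in normal neighborhoods of $o=c(0)$ and of $\varpi(o)$, and identify the two tangent spaces by $\dd\varpi$. Then $\psi=\exp_o\circ\exp_{\varpi(o)}^{-1}$ is a continuous map into $X'$, defined on an open neighborhood $B$ of $q$. If the radial geodesic from $\varpi(o)$ to $r\in B$ misses $C$, it lifts to $X$. In that case $\psi(r)\in X$ and $\varpi(\psi(r))=r$. Such points $r$ are dense in $B$, since $C$ has codimension two. By continuity, $\varpi\circ\psi=\mathrm{id}$ on the open set $\psi^{-1}(X)$.

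Let $B'\subset B\setminus C$ be a ball and let $\varsigma$ be a section of $\varpi$ over $B'$. The subset of $B'$ on which $\psi=\varsigma$ is closed. It is also open, by the last identity. By density it is non-empty for some $\varsigma$, and then it is all of $B'$. Thus $\psi$ is a continuous section of $\varpi$ over $B\setminus C$. Every loop there has a closed lift, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We use the data of Lemma \ref{mghd} and the point $p$ with coordinates $(t,x,y,z)=(0,2,0,\frac14)$. We construct two coverings as in Lemma \ref{inext}. Each contains a copy of $D$ with a lift of $p$ on its boundary. They are analytic, Ricci flat and $C^2$ inextendible. By \eqref{hor} we have $p\in H^+(S)$, and by Lemma \ref{past} the set $\overline{J^-(p)\cap S}$ is compact. It remains to construct the coverings and to check their causal properties.

\emph{The extension $M_1$.} Let
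\[
C_1=\{x=1,\ t=\tfrac1{20}\},\qquad\Sigma=\{x>1,\ tx^{10}=\tfrac1{20}\}.
\]
Let $M_1$ be the product of the $(y,z)$ cylinder with the universal cover of the $(t,x)$ plane punctured at $(\frac1{20},1)$. It covers $M_0\setminus C_1$, and small loops around $C_1$ have no closed lift.

The lifts of $\Sigma$ divide $M_1$ into sheets indexed by $\Z$, each a copy of $M_0\setminus(\Sigma\cup C_1)$. We identify $\{t\le0\}\subset M_0$ with its copy in sheet $0$. This copy is a past set, so Lemma \ref{past} shows that $\overline{J^-(p)\cap J^+(S)}$ is compact in $M_1$.

By the third line of \eqref{table}, $tx^{10}$ is temporal near $\Sigma$. So future-directed causal curves cross the lifts of $\Sigma$ in one direction only, and a causal curve with both endpoints in sheet $0$ stays in that sheet. Consider its open subset
\[
Q=\{x>1,\ tx^{10}<\tfrac1{20},\ F>1\},
\]
which contains $p$. On $Q$ we have $10t<\frac12<x^2$, so $F$ is temporal. A future-directed causal curve cannot leave $Q$ through $F=1$, because $F$ increases. It cannot leave through $x=1$, where $F\le\frac1{20}+\frac12<1$. It can only leave through $\Sigma$, and then it does not return. Thus $Q$ is causally convex and has a temporal function, so strong causality holds at $p$.

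\emph{The extension $M_2$.} Let
\[
C_2=\{t=0,\ x=0\}\cup\{t=0,\ z\in\{0,\tfrac12\}\}.
\]
The set $\{t=0\}\setminus C_2$ has four contractible components, which we call \emph{windows}. Let $\tilde D$ and $\tilde E$ be the regions $t<0$ and $t>0$ of $\tilde M_0$. Each is bordered by infinitely many lifted windows.

Start from $D$ with its four windows. To every window that has a free side, attach on that side a new copy of $\tilde D$ or $\tilde E$, as appropriate, along one lift of the window. Repeat this indefinitely. The result is a connected covering $M_2$ of $M_0\setminus C_2$. We call $D$ and the copies of $\tilde D$ and $\tilde E$ its \emph{pieces}. By construction, the graph whose vertices are the pieces and whose edges are the windows is a tree.

Any neighborhood of a point of $C_2$ contains a loop that goes up through one window and comes down through another. A lift of this loop runs along two distinct edges of the tree, so it is not closed. Hence Lemma \ref{inext} applies.

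The pieces are the components of $\{t<0\}$ and of $\{t>0\}$, so they are causally convex. Each has a temporal function, namely $t$ on $D$ and $\tilde D$, and $z+e^{5z}t$ on $\tilde E$. So strong causality holds in the pieces.

Now let $q$ lie in a window $O$, with the piece $P_-$ below it and the piece $P_+$ above it. Lift $z$ to a real function on $O\cup P_+$. On $O$ it ranges in an open interval $I$ of length $\frac12$. Since $x(q)\ne0$, we can choose $\eta$ with $0<6\eta<F(q)$. Let $B\subset P_-\cup O\cup P_+$ be a coordinate ball around $q$ so small that
\[
F>6\eta,\qquad|t|<e^{-3}\eta,\qquad z\in I\qquad\text{on }B.
\]

We claim that $t<\eta$ on any future-directed causal curve with endpoints in $B$. Only a final segment of the curve can have $t>0$. This segment lies in $P_+$, and it starts either in $B$ or on a window. That window must be $O$. Indeed, the curve starts on $O$ or in $P_-$, and $O$ is the only window between $P_-$ and $P_+$. So $z\in I$ at both ends of the segment. Since $z$ and $e^{5z}t$ are non-decreasing, $t<e^{5/2}e^{-3}\eta<\eta$ along it. This proves the claim.

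On the open set $Q'=\{t<\eta,\ F>6\eta\}$ we have $x^2=2F-2t>10t$, so $F$ is temporal there. The curve starts in $Q'$ and keeps $t<\eta$, so it cannot leave $Q'$. Thus all causal curves with endpoints in $B$ lie in an open set that has a temporal function. Strong causality holds at $q$, and hence everywhere in $M_2$.
\end{proof}

Taking products with flat tori gives the same counterexamples in all higher dimensions.

\begin{remark}\label{nec}
Theorem \ref{two} is false without the energy condition. In \eqref{metric} replace $(\dd y+2y\,\dd z)^2$ by $(\dd y-y\,\dd z)^2$, and restrict to $t<1$. As before, $S=\{t=-1\}$ is complete and acausal, with $H^+(S)=\{t=0\}$. The function $F'=t+\frac12(x^2+y^2)$ satisfies $g(\nabla F',\nabla F')=10t-x^2-y^2$. The argument of Lemma \ref{past} then shows that $\overline{J^-(p)\cap J^+(S)}$ is compact for every horizon point $p$. However, $\{F'>6\}$ is a future set on which $F'$ is temporal. So strong causality holds on the open subset $x^2+y^2>12$ of the horizon.
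\end{remark}

\end{document}
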